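# The limits of decidability for metric modalities in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which metric modalities can be added to the temporal logic QTL without losing decidability. We consider all modalities that are definable in second order monadic logic with $+1$ and look at most one unit of time ahead and back. Over finitely variable signals, the extension is decidable exactly when it cannot compare the numbers of events in two different units of time. We also show that there is no optimal decidable metric logic. There are infinitely many first order modalities, each of which gives a decidable proper extension of temporal logic with counting, and any two of which give an undecidable logic.

## 1. Introduction

For properties that involve only the order of events, the choice of a temporal logic is settled. The logic of "Until" and "Since" is decidable, and Kamp [Kam68] proved that it expresses everything that first order monadic logic does.

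Once time is measured, we cannot have both. The modality "$X$ holds exactly one unit from now" makes satisfiability undecidable. The modality "$X$ holds within one unit from now" does not, and it leads to the equivalent logics MITL [AFH96] and QTL [HR05]. These logics are rather weak. Hirshfeld and Rabinovich [HR07] proved that they cannot express the counting modalities $C_n(X)$, "$X$ holds at least $n$ times in the next unit", for $n\ge2$. They also proved that over the real line no finite set of monadically definable modalities expresses all the $C_n$. They asked which modalities ought to be added, and pursued the search for an optimal decidable metric logic in [HR08].

The leading candidate has been TLC, the extension of QTL by the counting modalities and their mirror images. It is decidable, it expresses Pnueli's modalities, and it is equivalent to the predicate logic Q2MLO [HR12]. Hunter [Hun13] showed that adding "exactly one unit ahead" and "exactly one unit ago" to it gives all of first order logic with $+1$.

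There are also decidable logics with some exact timing. They restrict the nesting of modalities [BMOW08], bound the time line [ORW09], or use timed words in place of continuous time [KMMP21]. These results do not say which modalities can be used freely over the real line, or whether there is a best choice.

We answer both questions for **unit modalities**. These are the modalities whose truth at $t$ is a second order monadic property, with $<$ and $+1$, of the interval $[t-1,t+1]$. The class includes all the metric modalities just mentioned. By Hunter's theorem, together with Until and Since it generates all of first order logic with $+1$. We prove:

- **TLC is not maximal.** There are two first order unit modalities, each of which gives a decidable proper extension of TLC, and which together give an undecidable logic. So there is no greatest decidable metric temporal logic.
- **No finite list of logics will do.** There are infinitely many such modalities, no two of which can be combined.
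- **The main theorem.** An extension of QTL by finitely many unit modalities is decidable if and only if it cannot compare counts. To compare counts is, roughly, to force one unit of time to contain at most as many events as another. If this is impossible, every satisfiable formula has a model with a computably bounded number of changes per unit.

**Remark 1.** We work over the whole real line, with predicates that change finitely often in every bounded interval. We do not treat predicates without finite variability, and the main theorem does not cover primitive modalities with a longer window.

Several tools come from earlier work. Stacking unit intervals on top of each other is used in [ORW09]. Bounded variability as a source of decidability goes back to Wilke [Wil94]. Our undecidability proof uses Mayr's argument for lossy counters [May03]; faulty machines were applied to metric logic in [OW06]. Rearranging a pair of words so that they alternate boundedly often is studied in [FL14]. The main new step is to obtain such rearrangements, for words that need not be periodic, from the mere inability to compare counts.

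Section 2 fixes the logics and their description by words. Section 3 shows that comparing counts is undecidable and constructs the incompatible modalities. Section 4 proves the main theorem.

## 2. Metric logics and words

### 2.1 Temporal logics and unit modalities

A **signal** is a map $f:\mathbb R\to\{0,1\}^k$, that is, a tuple of predicates, with finitely many discontinuities in every bounded interval. We call $[n,n+1)$ the *unit* $n$. A signal has **variability at most $N$** if every unit contains at most $N$ discontinuities.

A modality is given by a **truth table**, a formula $\varphi(t,X_1,\dots,X_k)$ of second order monadic logic with the relations $t<s$ and $s=t+1$. It is a **unit modality** if all the quantifiers are relativized to $[t-1,t+1]$.

The logic QTL has the Boolean connectives, the following two modalities, and their mirror images $\mathbf S$ and $\overleftarrow\Diamond_1$:

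- $X\,\mathbf U\,Y$ holds at $t$ if $Y$ holds at some $s>t$ and $X$ holds throughout $(t,s)$.
- $\Diamond_1X$ holds at $t$ if $X$ holds somewhere in $(t,t+1)$.

We write $\mathrm{QTL}(\mathcal O)$ for its extension by a set $\mathcal O$ of modalities. A formula is *satisfiable* if it holds at $0$ in some signal, and a logic is *decidable* if its satisfiability problem is. Truth is invariant under the automorphisms of $(\mathbb R,<,+1)$. Every increasing bijection of $[0,1)$ extends to such an automorphism.

The **Pnueli modality** $P_k(X_1,\dots,X_k)$ holds at $t$ if there are $t<t_1<\dots<t_k<t+1$ with $X_i(t_i)$ for all $i$. Thus $C_k(X)=P_k(X,\dots,X)$.

### 2.2 Words with several tracks

An **$r$-track word** over a finite alphabet $A$ is a sequence of *columns*. Each column puts a letter on some, and at least one, of the $r$ tracks. The projection $\pi_I(w)$ erases the tracks outside $I$ and drops the empty columns. We use the following terms.

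- A **solo** is a nonempty factor that uses only one track.
- In a two-track word, a **tie** is a column that uses both tracks, and a **block** is a solo or a tie. The *number of blocks* of a word is the least number of blocks whose product it is.
- For a two-track word $z$, the word $\hat z$ is $\pi_1(z)$ written on track 1, followed by $\pi_2(z)$ written on track 2. It has at most two blocks.
- For a morphism $h$, two-track words are **$h$-equivalent** if they have the same tracks and the same value under $h$.

If words on the sets of tracks $I$ and $J$ have the same projection on $I\cap J$, they can be **merged** into a word on $I\cup J$ that projects to both. Identify the columns that meet $I\cap J$, and between them concatenate the remaining factors.

Given a finite coloring of words, a sequence $z_0,z_1,\dots$ is **homogeneous** if all the products $z_i\cdots z_j$, $i\le j$, have the same color. By Ramsey's theorem, every long enough product of factors can be regrouped so as to contain a homogeneous sequence of prescribed length. The bound is computable. Likewise every infinite product has an infinite homogeneous tail. If the color includes the value under a morphism and there are at least two terms, that value is idempotent.

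For a finite monoid $M$, we write $\omega$ for a positive integer such that every $s^\omega$ is idempotent. We recall a standard fact.

> (F) If $e\in M$ is idempotent, $s=ese$ and $e\in MsM$, then $s$ belongs to the maximal subgroup with identity $e$. In particular $s^\omega=e$.

**Describing signals.** We sample a unit at its left end, at its discontinuities, and possibly at finitely many other points. The sample at $s$ gets the letter $(f(s),f(s^+))$, where $f(s^+)$ is the value just after $s$. Ordering the samples of $r$ consecutive units by their fractional parts gives an $r$-track word whose first column uses all the tracks. Conversely, every such word describes a signal on $r$ units, up to an automorphism.

In the same way, $[t-1,t]$ and $[t,t+1]$ are described by a two-track **window word**. It begins and ends with a tie, and these two ties agree on the letter at $t$.

**Lemma 2.** *The window words at which a unit modality holds form a regular language.*

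*Proof.* Label $\theta\in[0,1]$ by $(f(t-1+\theta),f(t+\theta))$. Represent a subset of $[t-1,t+1]$ by two subsets of $[0,1]$. The truth table becomes a monadic sentence about this labelled chain, using the order only. The chain is a finite sum of points and constantly labelled open intervals, whose labels a finite automaton can read off the window word. By the composition theorem [She75], the monadic type of a given depth of a sum is determined by the types of the summands, and there are finitely many types. ∎

The window word need not change while $t-1$, $t$ and $t+1$ avoid the discontinuities. So the truth set of every formula is again finitely variable.

### 2.3 Bounded variability

Fix a finite set $\mathcal O$ of unit modalities and a formula $\varphi$ of $\mathrm{QTL}(\mathcal O)$. Introduce a predicate for every subformula. Then $\varphi$ is satisfiable if and only if some signal is **correct**, in the following sense.

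- It satisfies a first order formula $\alpha$ of order, with $0$ as a parameter. This says that the predicates for Boolean combinations, $\mathbf U$ and $\mathbf S$ have their intended meaning, and that the predicate for $\varphi$ holds at $0$.
- It satisfies everywhere a temporal formula $\chi$. This is the conjunction of the equivalences $Y\leftrightarrow O(\bar X)$ for the remaining subformulas, including those built with $\Diamond_1$ and $\overleftarrow\Diamond_1$.

The window words at which $\chi$ holds form a regular language, computable from $\varphi$ and fixed automata for $\mathcal O$. A three-track word describing three units is **legal** if $\chi$ holds throughout the middle unit.

For a one-track word $u$, let $\kappa(u)$ be the first order type, of a sufficiently large depth, of the unit that $u$ describes. This is a computable morphism to a finite monoid. By the usual composition argument, replacing every unit by one with the same $\kappa$-value preserves $\alpha$.

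**Proposition 3.** *It is decidable, given $\varphi$ and $N$, whether there is a correct signal of variability at most $N$.*

*Proof.* Such a signal gives a sequence $(w_n)_{n\in\mathbb Z}$ of legal words of bounded length with $\pi_{23}(w_n)=\pi_{12}(w_{n+1})$. Conversely, every such sequence describes a signal, as we see by placing one unit at a time. These are $\mathbb Z$-words over a computable finite alphabet, and $\alpha$ translates into a first order condition on them. The monadic theory of $(\mathbb Z,<)$ is decidable by Büchi's theorem [Büc62]. ∎

### 2.4 What can be checked with auxiliary predicates

**Definition 4.** A property of predicates $\bar X$ is **checkable** in $\mathrm{QTL}(\mathcal O)$ if it has the form "there are finitely variable $\bar Z$ such that $\psi(\bar X,\bar Z)$ holds at $0$". Here $\psi$ is a formula of $\mathrm{QTL}(\mathcal O)$ whose truth at $0$ depends only on a fixed bounded interval.

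Checkable properties are closed under conjunction, disjunction and existential quantification of predicates.

**Lemma 5.** *On a bounded interval with integer endpoints, the following are checkable:*

1. *every first order property of order, with the integers as parameters;*
2. *every regular property of the word spelled by finitely many labelled points;*
3. *"$Z=\{s\}$ and $Z'=\{s+1\}$ for some $s$";*
4. *"$Z$ is the truth set of $\chi$".*

*Proof.* If $Z$ is discrete and has no point in $(t,t+1)$, then
$$\mathrm{Next}(Z):=\neg\Diamond_1Z\wedge\big((\Diamond_1Z)\,\mathbf U\,\mathit{True}\big)$$
holds at $t$ exactly when $Z$ holds at $t+1$. With this formula we can mark the integers of the interval, and (1) follows from Kamp's theorem. For (2), guess a run of an automaton. Nesting $\Diamond_1$ and $\overleftarrow\Diamond_1$ lets us assert a formula throughout a bounded interval. Asserting $Z\to\mathrm{Next}(Z')$ and using (1) gives (3). Asserting $Z\leftrightarrow\chi$ gives (4). ∎

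The next fact is a form of the timer method of [HR05, HR08].

**Lemma 6.** *The truth sets of the Pnueli modalities and their mirror images can be defined in QTL with auxiliary predicates. Hence adding all of them to a decidable logic $\mathrm{QTL}(\mathcal O)$ leaves it decidable.*

*Proof.* $P_k(\bar X)$ holds at $n+\theta$ if and only if, for some $0\le i\le k$, the predicates $X_1,\dots,X_i$ occur in order in $(n+\theta,n+1)$ and the others occur in order in $[n+1,n+1+\theta)$. The first condition is first order in unit $n$. The second holds on a final segment of the values $\theta$, which is first order definable in unit $n+1$. Mark the integers and the endpoints of these segments, and copy each endpoint one unit back by $\mathrm{Next}$, using three predicates in rotation. The truth set is now first order definable from the order and the marks. ∎

## 3. Modalities which cannot be combined

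**Definition 7.** $\mathrm{QTL}(\mathcal O)$ **compares counts** if there are a checkable property $\Theta(X,Y)$ and integers $i\ne j$ such that:

1. $\Theta$ implies $|X\cap(i,i+1)|\le|Y\cap(j,j+1)|<\infty$;
2. for every $m\ge0$, $\Theta$ holds in some signal in which both numbers equal $m$.

Only one inequality is required, and nothing is required of the positions of the points.

**Theorem 8.** *If $\mathrm{QTL}(\mathcal O)$ compares counts, then it is undecidable, and some satisfiable formula has no model of bounded variability.*

*Proof.* Put $d=i-j$ and $J_n=(j+nd,\ j+nd+1)$. Suppose that the formula for $\Theta$ depends only on $[-D,D]$. Using $2D+1$ copies of its predicates in rotation, we can assert $\Theta$ independently at all the times $nd$, for $n$ in a half line of $\mathbb Z$. Tying the copies to two predicates $X,Y$ on the relevant units enforces
$$|X\cap J_{n+1}|\le|Y\cap J_n|.\tag{$*$}$$
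Equality can always be realized. Given the points on either side of $(*)$, an automorphism adapts the signal of Definition 7(2) to them, and this places the points on the other side.

Let $\mathcal M$ be a deterministic two-counter machine. Give it a third counter as a reserve. An increment takes one from the reserve and blocks if the reserve is empty. A decrement returns one to it. When $\mathcal M$ halts, it moves both counters to the reserve and restarts. Every instruction now preserves the sum of the counters.

We describe step $n\ge0$ in $J_n$, so the computation runs into the past if $d<0$. Each counter has its own pair $X,Y$, holding its values before and after the instruction. Thus $Y\cap J_n$ is $X\cap J_n$ with at most one point added or removed. QTL expresses this, the control states, the zero tests, and the requirement of infinitely many restarts. The initial reserve is arbitrary, and consecutive steps are linked by $(*)$.

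If $\mathcal M$ halts from empty counters, a large reserve gives a model. Conversely, in any model the sum of the counters never increases, so it is eventually constant. From then on $(*)$ is an equality for each counter, and the steps between two restarts form a halting computation of $\mathcal M$. This proves undecidability.

For the second claim, assert $(*)$ for $n<0$, and require that in each $J_n$ the set $X$ is $Y$ with one point added. A model is built by descending on $n$. In every model $|Y\cap J_n|\to\infty$ as $n\to-\infty$. ∎

We now define modalities that test exact timing. Let $R\subseteq\{\mathsf a,\mathsf b,\mathsf c\}^*$ be regular. Call $t$ an **anchor** of $Z$ if $Z\cap(t-1,t+1)=\{t\}$. The unit modality $O_R(Z,X,Y)$ holds at $t$ when:

- $t$ is an anchor of $Z$;
- the sets $X\cap(t-1,t)$ and $Y\cap(t,t+1)$ are finite;
- the following word belongs to $R$. List the points $s\in(t-1,t)$ at which $X(s)$ or $Y(s+1)$ holds. Write $\mathsf a$ if only the first holds, $\mathsf b$ if only the second holds, and $\mathsf c$ if both hold.

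Let $R^+$ consist of the words without the factor $\mathsf{cb}$, and $R^-$ of the words without the factor $\mathsf{ca}$. The first says that after a $Y$ comes exactly one unit after an $X$, the next $Y$ is not early. The second says that it is not late. Both modalities have first order truth tables.

**Theorem 9.** *The extensions of TLC by $O_{R^+}$ and by $O_{R^-}$ are both decidable. The logic $\mathrm{QTL}(O_{R^+},O_{R^-})$ is undecidable.*

We first give a sufficient condition for decidability. A **test** $\eta$ selects a set of letters for each of two tracks. It maps a column to $\mathsf a$, $\mathsf b$, $\mathsf c$ or the empty word, according as a selected letter occurs on track 1 only, on track 2 only, on both, or on neither.

For tests $\eta_1,\dots,\eta_s$, let $h(w)$ be the tuple of the classes of the words $\eta_i(w)$ in the syntactic monoid of $R$. Call $R$ **compressible** if from the tests we can compute a number $B$ such that every two-track word is $h$-equivalent to one with at most $B$ blocks.

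**Lemma 10.** *If $R$ is compressible, then $\mathrm{QTL}(O_R)$ is decidable.*

*Proof.* Take a correct signal for $\varphi$. We may assume that with each subformula $O_R(Z,X,Y)$ there are predicates for $\Diamond_1Z$ and $\overleftarrow\Diamond_1Z$. Let $F_n\subset[0,1)$ consist of $0$ and the fractional parts of the following points:

- the anchors in $[n,n+2)$;
- $\sup(X\cap[n,n+1))$ and $\inf(X\cap[n+1,n+2))$, for every predicate $X$ for which they exist.

The size of $F_n$ is bounded in terms of $\varphi$. Sample unit $n$ at its discontinuities and at the fractional parts in $F_{n-1}\cup F_n$. In the two-track word $w_n$ of the units $n,n+1$, the elements of $F_n$ give ties, which we call *cuts*.

Each subformula $O_R(Z,X,Y)$ determines a test, which selects the samples in $X$ on track 1 and those in $Y$ on track 2. Replace every maximal cut-free factor of every $w_n$ by an $h$-equivalent word with at most $B$ blocks. The samples of unit $n$ now split into boundedly many factors, each of which is a single letter or a solo in both $w_{n-1}$ and $w_n$. Replace each such solo by a shortest nonempty word with the same $\kappa$-value and the same $h$-value on either track. The new words describe a signal of computably bounded variability.

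This signal is correct. The first order type of each stretch between consecutive cuts is unchanged, so $\alpha$ is preserved. The suprema and infima above stay at their cuts. Their positions determine the truth sets of $\Diamond_1X$ and $\overleftarrow\Diamond_1X$, so the predicates for these formulas remain right. Hence the anchors stay at their cuts too.

At an anchor $n+\theta$, the finiteness conditions are preserved by the first order types. The word tested by $O_R$ is the image of the part of $w_{n-1}$ after the cut $\theta$, followed by the image of the part of $w_n$ before the cut $\theta$. Its syntactic class is unchanged. Now apply Proposition 3. ∎

*Proof of Theorem 9.* We show that $R^+$ is compressible. In an $h$-equivalence class choose a word with the fewest blocks. Color a word by recording, for each test, whether its image is empty, contains $\mathsf c$, or contains $\mathsf{cb}$. If the number of blocks exceeds the Ramsey bound, there is a factor $z_0z_1z_2$ with $z_0,z_1,z_2$ homogeneous and each made of at least three of the blocks. Replacing $z_1$ by $\hat z_1$ lowers the number of blocks. We get a contradiction by showing that $h$ is unchanged.

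Fix a test $\eta$. If $\eta(z_0)$ is empty or contains $\mathsf{cb}$, there is nothing to prove. Otherwise $\eta(z_0z_1z_2)$ has no $\mathsf{cb}$. The word $\eta(\hat z_1)$ has no $\mathsf c$. If $\eta(z_0)$ ends in $\mathsf c$, then $\eta(z_1)$ contains $\mathsf c$, and so $\eta(\hat z_1)$ begins with $\mathsf a$. Thus the new image has no $\mathsf{cb}$ either. It has the same first and last letters as the old one, and hence the same syntactic class.

Exchanging the tracks shows that $R^-$ is compressible. Lemmas 10 and 6 give the two decidability claims.

By Lemma 5 we can check that the first $Y$ in $(0,1)$ comes exactly one unit after the first $X$ in $(-1,0)$. The words of $R^+\cap R^-$ that begin with $\mathsf c$ are exactly the positive powers of $\mathsf c$. Discarding the first points, we see that the two modalities together compare counts. Theorem 8 applies. ∎

Neither modality can be defined in TLC, even with auxiliary predicates, since otherwise their combination would be decidable. So both extensions are proper.

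There is an infinite family of the same kind. For $k\ge2$, call a word **$k$-bad** if it begins and ends with $\mathsf c^k$, is not a power of $\mathsf c$, and has no factor $\mathsf c^{k-1}\mathsf b$. Let $R_k$ consist of the words with no factor $\mathsf c^k\mathsf b$ and no $k$-bad factor. Again $O_{R_k}$ has a first order truth table.

**Theorem 11.** *For each $k\ge2$, the extension of TLC by $O_{R_k}$ is decidable. For $2\le j<k$, the logic $\mathrm{QTL}(O_{R_j},O_{R_k})$ is undecidable.*

*Proof.* A word of $R_j$ has no factor $\mathsf c^{k-1}\mathsf b$. So a word $\mathsf c^kw\,\mathsf c^k$ belongs to $R_j\cap R_k$ exactly when $w$ is a power of $\mathsf c$. The $2k$ outer coincidences are checkable by Lemma 5, so the logic compares counts.

It remains to show that $R_k$ is compressible. Repeating tests if necessary, assume that their number $s$ is at least $k$. Color a word by recording, for each test, whether its image is empty, belongs to $R_k$, and contains each of $\mathsf c$, $\mathsf c^k$ and $\mathsf c^{k-1}\mathsf b$. Let $z_0,\dots,z_{2s+2}$ be homogeneous, each made of more than $3k+3$ blocks. As before, it suffices to replace their product by an $h$-equivalent word with fewer blocks. We use
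$$z_0\ \hat z_1\ t_1\ \hat z_3\ t_2\cdots t_s\ \hat z_{2s+1}\ z_{2s+2}.$$
If $\eta_i(z_{2i})$ has no $\mathsf c^k$, put $t_i=\hat z_{2i}$. Otherwise write $z_{2i}=w_0d_1w_1\cdots d_kw_k$, where the ties $d_1,\dots,d_k$ produce an occurrence of $\mathsf c^k$ under $\eta_i$, and put
$$t_i=\hat w_0\,d_1\,\hat w_1\cdots d_{k-1}\,\hat w_{k-1}\,d''\,d'\,\hat w_k .$$
Here $d''$ and $d'$ are the letters of $d_k$ on tracks 2 and 1, written as separate columns. Each $t_i$ has at most $3k+3$ blocks.

Fix a test $\eta$, and let $u$ and $u'$ be the old and new images. They have the common prefix $\eta(z_0)$ and the common suffix $\eta(z_{2s+2})$. If $u\notin R_k$, this prefix contains a forbidden factor. If $u$ has no $\mathsf c$, neither has $u'$, and they are both empty or have the same first letter. In these cases $u$ and $u'$ are syntactically equivalent.

So let $u\in R_k$ contain $\mathsf c$. Then $\eta(\hat z_i)\in\mathsf a^+\mathsf b^+$ for every $i$. Therefore $\mathsf c^k$ occurs in $u'$ only inside the common prefix and suffix, and $\mathsf c^k\mathsf b$ does not occur. There are two cases.

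*The word $u$ contains $\mathsf c^k$.* If $\eta=\eta_i$, then $\eta(t_i)$ contains $\mathsf c^{k-1}\mathsf b$, so $u'\in R_k$. The common prefix and suffix both contain $\mathsf c^k$. A minimal forbidden factor cannot extend beyond an occurrence of $\mathsf c^k$ on both sides. Hence $u$ and $u'$ are equivalent in all contexts.

*The word $u$ has no $\mathsf c^k$.* Then the common prefix and suffix contain letters other than $\mathsf c$. So it suffices to show that $u$ and $u'$ agree on containing $\mathsf c^{k-1}\mathsf b$. If $u$ contains it, so does the common prefix, by homogeneity.

Conversely, consider an occurrence in $u'$ outside the common prefix and suffix. It comes from the ties $d_1,\dots,d_{k-1}$ of some $t_i$, with $w_1,\dots,w_{k-2}$ invisible to $\eta$. Its $\mathsf b$ comes from the first visible one among $\hat w_{k-1}$, $d''d'$ and $\hat w_k$. If $\eta(\hat w)$ begins with $\mathsf b$, then so does $\eta(w)$. If the $\mathsf b$ comes from $d''$, then $\eta(d_k)=\mathsf b$, since $u$ has no $\mathsf c^k$. In each case $u$ contains $\mathsf c^{k-1}\mathsf b$. ∎

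Thus a decidable temporal logic containing QTL expresses at most one of the $O_{R_k}$. This holds whatever its own modalities are, and even if they have no truth tables.

## 4. The characterization of the decidable logics

All the undecidability proofs above went through the comparison of counts. For unit modalities there is no other cause of undecidability.

**Theorem 12.** *For a finite set $\mathcal O$ of unit modalities the following are equivalent:*

1. *$\mathrm{QTL}(\mathcal O)$ is decidable.*
2. *$\mathrm{QTL}(\mathcal O)$ does not compare counts.*
3. *Every satisfiable formula of $\mathrm{QTL}(\mathcal O)$ has a model of bounded variability.*

*When they hold, a bound on the variability is computable from the formula.*

By Theorem 8, each of (1) and (3) implies (2). **For the rest of the proof we assume (2).** By Proposition 3 it suffices to compute a bound on the variability of some correct signal for a satisfiable $\varphi$.

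The plan is to take a unit with very many samples and move the events of its neighbours aside, until it has a long solo. Part of that solo can then be deleted. Assumption (2) first gives rearrangements of periodic words (4.1 and 4.2). We transfer them to words that are only recurrent (4.3), show that they preserve $\chi$ at every point (4.4), and then shorten the model (4.5).

### Terminology

1. Predicates for the letters **display** an $r$-track word if there are $0<\theta_1<\theta_2<\dots<1$ such that the letter of column $n$ on track $i$ holds at $i-1+\theta_n$, and no other letters hold in $(0,r)$. A set of words is *checkable* if "the predicates display one of its words" is checkable.

2. A **frame** is a pair $(x,y)$ of nonempty two-track words such that $xy$ is a window word. Identify $w$ and $w'$ if, for every frame, $\chi$ has the same value at $xwy$ and $xw'y$. By Lemma 2 this is a computable congruence of finite index. From now on $h$ is the morphism onto its quotient $M$, and *equivalent* means $h$-equivalent.

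3. For a word $w$ with any given number of tracks, $G(w)$ records the $h$-value of each pair of adjacent tracks, and the $\kappa$-value and last letter, if any, of each track. This too is a computable morphism to a finite monoid.

Every set $h^{-1}(m)$ is checkable. Indeed, finitely many frames determine $h(w)$. For each of them, Lemma 5 lets us place its finitely many columns before and after the displayed word, form the signal on $[0,2]$ that $xwy$ describes, and evaluate $\chi$ at time $1$.

### 4.1 Long solos

**Lemma 13.** *Let $K$ be a regular checkable set of words in which the length of track $i$ is unbounded. Then the words of $K$ contain arbitrarily long solos of track $i$.*

*Proof.* Suppose not. Take an automaton for $K$ in which every state lies on an accepting run, and write $|w|_i$ for the length of track $i$. Among the simple cycles that use track $i$, choose one whose set $S$ of tracks is minimal under inclusion. Since the solos are bounded, $S$ contains some $j\ne i$.

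By minimality, every simple cycle that uses $i$ and no track outside $S$ also uses $j$. Among these cycles choose $c$ with the largest ratio $a/b$, where $a=|c|_i$ and $b=|c|_j$. Choose $p,q$ with $pc^*q\subseteq K$.

Let $K'$ consist of the words of $K$ whose tracks outside $S$ have the same lengths as in $pq$. An accepting run on $w\in K'$ decomposes into a simple path and simple cycles. Boundedly many of these cycles use a track outside $S$, and every other cycle $c'$ satisfies $b|c'|_i\le a|c'|_j$. Hence there is a positive integer $C$ such that, for all $w\in K'$,
$$b\,(|w|_i-|pq|_i)-a\,(|w|_j-|pq|_j)<C.$$

Require in addition that $|w|_i=|pq|_i+Cam$ and $|w|_j=|pq|_j+Cbn$ for some $m,n\ge0$. Let $X$ mark every $Ca$-th letter of track $i$ after the first $|pq|_i$. Let $Y$ mark every $Cb$-th letter of track $j$ after the first $|pq|_j$. All this is checkable, and $X$ and $Y$ have $m$ and $n$ points. The inequality gives $m\le n$, and the word $pc^{Cm}q$ realizes $m=n$. So the logic compares counts, a contradiction. ∎

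### 4.2 Rearranging periodic words

A **path** is a two-track word over a one-letter alphabet. We draw it in the plane, starting at the origin, with steps $\to$, $\uparrow$ and $\nearrow$.

Let $\ell\ge1$, and let $u,v$ be words of length $2\ell$ over $A$ and an additional blank symbol. For a path $\gamma$, we obtain $\gamma[u,v]$ by writing $uuu\cdots$ along track 1 and $vvv\cdots$ along track 2, and erasing the blanks. Put $\langle u,v\rangle={\nearrow}^{2\ell}[u,v]$. Let $K_\ell$ be the set of paths whose track lengths are multiples of $2\ell$ and which satisfy
$$h(\gamma[u,v])=h(\langle u,v\rangle)^\omega\qquad\text{for all }u,v.\tag{$**$}$$

This set is regular, checkable and closed under concatenation, and it contains ${\nearrow}^{2\ell\omega}$. We apply Lemma 13 to each track and concatenate. This gives a path $\gamma_\ell\in K_\ell$ that contains ${\to}^{4\ell}$ and ${\uparrow}^{4\ell}$, and that begins and ends with ${\nearrow}^{2\ell}$. We fix one such path for each $\ell$.

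Divide the plane into squares of side $\ell$. The step that starts at $(x,y)$ belongs to the square $(\lfloor x/\ell\rfloor,\lfloor y/\ell\rfloor)$. The square $(i,j)$ is *black* if $i\equiv j\pmod 2$ and *white* otherwise. The steps of $\gamma_\ell$ in one square form a *piece*. A white piece reads one half of $u$ and the opposite half of $v$.

**Lemma 14.** *There is a number $B$ such that, for all $\ell,u,v$, the factor of $\gamma_\ell[u,v]$ on any white piece is equivalent to a word with at most $B$ blocks.*

*Proof.* Suppose first that the white pieces, over all $\ell$, contain unboundedly many ties. We claim that for every word $z$ with $h(z)=e$ idempotent,
$$(e\,h(\hat z)\,e)^\omega=e.\tag{$\dagger$}$$

Take a white piece with very many ties. Choose steps of it to carry the columns of $z\hat zz$, in order, and leave the other steps blank. Space them so that before, between and after them both coordinates advance by at least $3|z|$. Padding with blanks, this defines one half of $u$, which spells $\pi_1(z^3)$, and the opposite half of $v$, which spells $\pi_2(z^3)$.

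The spacing leaves room to fill in the other two halves so that each half of $\langle u,v\rangle$ is $z^3$. By $(**)$ the word $\gamma_\ell[u,v]$ has value $e$, and it has the factor $z\hat zz$. So (F) gives $(\dagger)$.

Now take a word with the fewest blocks in its equivalence class, and color each factor $z$ by $(h(z),h(\hat z))$. If there are enough blocks, we find a homogeneous sequence $z_0,\dots,z_{2\omega}$ of consecutive factors, each made of at least three of the blocks. Replace $z_i$ by $\hat z_i$ for odd $i$. By $(\dagger)$ the value is unchanged, and there are fewer blocks, a contradiction. Thus every word is equivalent to one with boundedly many blocks.

Suppose next that the white pieces contain boundedly many ties but unboundedly many blocks. A piece with many blocks splits into many segments that advance both coordinates. So the same construction gives $(\dagger)$ for all $z$ without ties. The same minimization, among words without ties, shows that every such word is equivalent to one with boundedly many blocks. We apply this between the ties of a white piece.

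In the remaining case the white pieces themselves have boundedly many blocks, and there is nothing to prove. ∎

A word with few blocks depends on its tracks only through a finite amount of information. Consider the products of at most $B$ languages, each of which is a single letter or the set of words with a given $h$-value on a given track. We include the empty product. Let $\approx$ be the intersection of the syntactic congruences of these finitely many regular languages. It has finite index, and the empty word is alone in its class. Replacing blocks one by one gives:

> (R) If $w$ has at most $B$ blocks, $u'\approx\pi_1(w)$ and $v'\approx\pi_2(w)$, then some word with tracks $u',v'$ and at most $B$ blocks has the value $h(w)$.

Call two-track words **alike** if they have the same $h$-value and their corresponding tracks are related by $\approx$. This is a congruence of finite index.

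### 4.3 From periodic words to recurrent words

A long word need not contain a repetition $yy$, so we cannot apply the paths $\gamma_\ell$ to it directly. The next lemma needs only that a factor occurs many times.

**Lemma 15.** *There is a finite coloring of two-track words, in which words of the same color are alike, with the following property. Let $y_1,y_2,\dots$ be nonempty words of one color, with $y_1y_1$ and $y_1$ alike. Let $k$ and $r$ be sufficiently large, and put $Y=y_1\cdots y_k$. If $g_1,\dots,g_r$ and $y_1$ are all alike, then*
$$W=Y\,g_1\,Y\cdots g_r\,Y$$
*is equivalent to a word in which the letters of $\pi_1(g_1)$ lie in at most $B$ blocks, and so do the letters of $\pi_2(g_1)$.*

*Proof.* **The coloring.** Let $y$ have the tracks $u,v$. Consider tuples $(m,P_1,P_2,S_1,S_2,\epsilon_1,\epsilon_2)$, where $m\in M$, the $P_i$ and $S_i$ are classes of $\approx$, and $\epsilon_i\in\{0,1\}$. Such a tuple is an **option** of $y$ if there are $a,b\ge0$, with $\min(a,1)=\epsilon_1$ and $\min(b,1)=\epsilon_2$, for which the following holds.

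> For all $u'_1,\dots,u'_a\approx u$ and $v'_1,\dots,v'_b\approx v$, there are a two-track word $\Omega$ with $h(\Omega)=m$ and words $p_i\in P_i$, $s_i\in S_i$ such that
> $$u\,u'_1\,u\cdots u'_a\,u=p_1\,\pi_1(\Omega)\,s_1,\qquad v\,v'_1\,v\cdots v'_b\,v=p_2\,\pi_2(\Omega)\,s_2,$$
> and each $u'_n$ and each $v'_n$ lies within at most $B$ blocks of $\Omega$.

The color of $y$ consists of $h(y)$, the classes of $u$ and $v$, and the set of its options. There are finitely many colors.

**Reading options off the path.** Let $\ell$ be the length of $y_1$, let $u,v$ be its tracks, and let $e=h(y_1)$. Call the vertical strips of squares *files* and the horizontal strips *ranks*. Pad $u$ and $v$ with blanks to length $\ell$, according to the columns of $y_1$. Label every file by $u$ and every rank by $v$. By $(**)$ the labelled path $\gamma_\ell$ has value $e$. By Lemma 14 we may replace the word on each white piece by an equivalent word with at most $B$ blocks.

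List the squares that $\gamma_\ell$ visits. When it passes diagonally from one square to another, insert an intermediate square with an empty piece. The colors now alternate, and the first and last squares are black. A white square in the list is of one of three kinds:

- *horizontal*, if its two neighbours are in its rank, in which case its piece reads the whole of its file;
- *vertical*, if its two neighbours are in its file, in which case its piece reads the whole of its rank;
- a *turn* otherwise, in which case its neighbours are $(i,j)$ and $(i+1,j+1)$ for some $i,j$.

The factors ${\to}^{4\ell}$ and ${\uparrow}^{4\ell}$ guarantee a horizontal and a vertical white square.

Removing the turns splits the list into components $1,\dots,k_0$. A component with $a$ horizontal and $b$ vertical white squares occupies $2a+1$ consecutive files and $2b+1$ consecutive ranks. Every second file is read by a horizontal white square, and every second rank by a vertical one. The next component starts in the next file and the next rank.

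A component reads all of its files and ranks, except for prefixes $p_1,p_2$ read by the preceding turn and suffixes $s_1,s_2$ read by the following turn. By (R), we may replace the label of the file of a horizontal white square by any $u'\approx u$, keeping the value of the piece and the bound $B$. The same holds for the rank of a vertical white square.

So component $j$ defines an option $o_j$ of $y_1$. The turn after it has the tracks $s_i^{(j)}p_i^{(j+1)}$ for $i=1,2$. The prefixes of the first component and the suffixes of the last are empty.

**Using the options on $W$.** It suffices to treat $k=k_0$. For larger $k$, absorb $y_{k_0+1}\cdots y_k$ into each $g_n$ and leave its last occurrence untouched.

Since $y_j$ has the color of $y_1$, it also has the option $o_j$, say with numbers $a_j,b_j$. The entries $\epsilon_1,\epsilon_2$ ensure that $\sum a_j\ge1$ and $\sum b_j\ge1$. Let $r$ be at least both sums.

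Put $u_j=\pi_1(y_j)$. We factor $\pi_1(W)$ as $U_1\cdots U_k$, where $U_j$ consists of $a_j+1$ occurrences of $u_j$ separated by words $\approx u_j$. Start in the first copy of $Y$. To form $U_j$, read $u_j$, and then $a_j$ times skip to the occurrence of $u_j$ in the next copy of $Y$ and read it. Continue with $u_{j+1}$ in the current copy. The very last skip goes instead to the last copy of $Y$.

Each skipped word is the first track of a nonempty product of words $y_n$ and $g_n$, so it is $\approx u_j$. One of the skipped words contains $\pi_1(g_1)$. We factor $\pi_2(W)=V_1\cdots V_k$ in the same way, using the $b_j$.

The option $o_j$, applied to $U_j$ and $V_j$, gives a word $\Omega_j$ with the value of component $j$. The letters left between $\Omega_j$ and $\Omega_{j+1}$ form two words that are $\approx$ to the tracks of the corresponding turn. By (R) they can be arranged into a word with the value of that turn. Nothing is left at either end. The concatenation has the tracks of $W$, the value $e=h(W)$, and the required bounds on blocks. ∎

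### 4.4 Rearrangements preserve legality

The morphism $h$ controls $\chi$ when a factor lies inside the window. We must also control $\chi$ at the moments when the ends of the window pass through the factor.

A *position* of a three-track word is a column or the gap after a column. Suppose that a position has the prefix $x$ before it and the suffix $y$ after it. The window word at the corresponding time of the middle unit is
$$c\ \pi_{12}(y)\ \pi_{23}(x)\ c'.$$
The ties $c,c'$ are determined by the column at the position, if any, and the last letters of the tracks of $x$. So **the truth of $\chi$ at a position is determined by $G(x)$, the column, and $G(y)$.**

**Lemma 16.** *Let $xzy$ be legal, with $x$ nonempty. Suppose that $e=G(z)$ is idempotent, $G(x)e=G(x)$ and $eG(y)=G(y)$. If $G(z')=e$ and $\pi_2(z')=\pi_2(z)$, then $xz'y$ is legal.*

*Proof.* Suppose not. The positions in $x$ and $y$ are unaffected, so $\chi$ fails at a position in $z'$. In any word $xz_1\cdots z_ny$ with $z_i\in\{z,z'\}$, each $z_i$ is preceded by the value $G(x)$ and followed by the value $G(y)$. Hence $\chi$ fails somewhere in $z_i$ exactly when $z_i=z'$.

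Put $v=\pi_2(z)$, and take $\omega$ for the monoid of $G$. Add marks $\#_0,\dots,\#_\omega$ to the alphabet of the middle track. They are ignored in describing the signal. Let $c_0$ be the first column of $x$. Let $K$ be the set of three-track words $w$ such that:

- the middle track of $c_0w$ belongs to $\pi_2(x)\,(\#_0v\,\#_1v\cdots\#_\omega v)^*\,\#_0\,\pi_2(y)$;
- in $c_0w$, the formula $\chi$ fails somewhere between two consecutive marks exactly when the first of them is $\#_0$.

The set $K$ is regular by the observation above, and checkable by Lemma 5. Its middle track is unbounded, since we may put $z'$ in the sections that follow $\#_0$ and $z$ in the others.

By Lemma 13, some word of $K$ has a solo of the middle track that covers consecutive sections numbered $0,\dots,4\omega$. They all have the same value $s$. Section $n$ is preceded by the value $\lambda s^n$ and followed by the value $s^{4\omega-n}\rho$, for fixed $\lambda,\rho$.

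Choose $n$ with $\omega\le n\le2\omega$ such that section $n$ follows $\#_0$. Then section $n+\omega$ follows $\#_\omega$. These two sections have the same content and are surrounded by the same values. So $\chi$ fails in both or in neither, contrary to the definition of $K$. ∎

### 4.5 Shortening a model

Let $Q$ be the square of the size of the monoid of $G$ on five-track words. Call a five-track word **reducible** if it is a product $z_1z_2z_3$ of nonempty words with the same idempotent $G$-value, and there is a word $z_2'$ such that:

- $G(z_2')=G(z_2)$;
- $z_2'$ and $z_2$ have the same projections $\pi_{12}$, $\pi_3$ and $\pi_{45}$;
- $z_2'$ contains a solo of track 3 of length $Q$.

**Lemma 17.** *We can compute an $N$ such that every five-track word of length $N$ with at least $N/10$ letters on track 3 has a reducible factor.*

*Proof.* For a given $N$ the assertion is decidable, so it suffices to show that some $N$ works. Suppose that there is a counterexample of every length $N$. Extend it arbitrarily to an infinite word, and take the uniform probability measure on its first $N$ shifts.

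A weak limit point of these measures is shift invariant. It gives measure $0$ to the infinite words with a reducible factor, and measure at least $1/10$ to those whose first column uses track 3. By the Poincaré recurrence theorem, there is an infinite word $\xi$ that has no reducible factor, that uses track 3, and in which every factor occurs infinitely often.

Color a five-track word by its $G$-value and the colors of its projections $\pi_{23}$ and $\pi_{34}$ from Lemma 15. Write $\xi=x\,y_0y_1y_2\cdots$ with the $y_i$ homogeneous. By grouping them, we may assume that each has at least $2BQ$ letters on track 3. Let $G'$ be the morphism that records $G$ and the $\approx$-classes of the tracks, and let $E$ be the idempotent $G'(y_i)$. Choose $k,r$ large enough for Lemma 15 on both projections, and put $Y=y_1\cdots y_k$.

The word $y_0Yy_{k+1}$ has infinitely many disjoint occurrences in $y_0y_1y_2\cdots$. The gap between the copies of $Y$ in two successive occurrences begins with $y_{k+1}$, ends with $y_0$, and is a factor of a word of value $E$. By (F) its value lies in the maximal subgroup with identity $E$. Infinitely many partial products of these values coincide. Keeping only the corresponding occurrences, we find in $\xi$ a factor
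$$y_0\,W\,y_{k+1},\qquad W=Yg_1Y\cdots g_rY,\qquad G'(g_n)=E\ \text{ for all }n,$$
where $g_1$ has at least $2BQ$ letters on track 3.

Apply Lemma 15 to $\pi_{23}(W)$ and to $\pi_{34}(W)$. The blocks of each resulting word divide $\pi_3(g_1)$ into at most $B$ intervals. So some $Q$ consecutive letters of track 3 form a solo in both. Treating this solo as a single letter, merge the two words with each other and with $\pi_{12}(W)$ and $\pi_{45}(W)$. The result shows that $y_0Wy_{k+1}$ is reducible, a contradiction. ∎

**Proof of Theorem 12.** Let $f$ be a correct signal, and let $N$ be as in Lemma 17. Fix $m\ge1$. Consider the words that describe units $-m,\dots,m$, whose tracks have the same $\kappa$-values as these units of $f$, and in which every three consecutive tracks are legal. Choose one with the fewest letters. We claim that each of its tracks has length at most $10N$.

Otherwise let $n$ be a longest track, and project on the tracks $n-2,\dots,n+2$. A missing track is represented by a single letter in the first column. The projection has more than $10N$ columns, and its middle track occurs in at least a fifth of them. Cutting it into factors of length $N$ and a remainder, we find a factor to which Lemma 17 applies. So there is a reducible factor $z_1z_2z_3$.

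Replace $z_2$ by $z_2'$. By Lemma 16, applied to each legal triple of consecutive tracks among the five, legality is preserved.

The solo in $z_2'$ has $Q+1$ boundaries. Two of them have the same $G$-value of the prefix and the same $G$-value of the suffix. Delete the letters between these two. Every remaining position keeps its prefix and suffix values, so legality and the $\kappa$-values are preserved.

The projections on the tracks $n-2,n-1$ and on the tracks $n+1,n+2$ have not changed. We can therefore merge the result with the old word on the tracks below $n$ and the old word on the tracks above $n$. This gives a word with fewer letters, which proves the claim.

For each $m$ there are thus words of the required kind with all tracks of length at most $10N$, and there are only finitely many. By König's lemma we can choose them so that each is a projection of the next. Placing the units one at a time, we obtain a signal of variability at most $10N$. It satisfies $\chi$ everywhere. Its units have the same $\kappa$-values as those of $f$, so it satisfies $\alpha$. It is the required correct signal. ∎

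We close this section with some consequences and open problems.

1. Call a set of unit modalities *admissible* if each of its finite subsets gives a decidable extension of QTL. By Theorem 12 these are exactly the sets that do not compare counts. By Zorn's lemma every admissible set lies in a maximal one. By Theorem 11 there are infinitely many maximal sets, and by Lemma 6 each of them contains all the Pnueli modalities.

2. The proof uses the length of the window in an essential way: only adjacent units are superposed in a window word. A longer window can relate the coincidences between one pair of units to the coincidences between the next pair.

   **Question:** Are (1) and (3) of Theorem 12 equivalent for modalities with an arbitrary bounded window?

3. Theorem 12 gives a decision procedure for every decidable logic of the class. It does not give a procedure for recognizing these logics.

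   **Question:** Is it decidable, given automata for $\mathcal O$, whether $\mathrm{QTL}(\mathcal O)$ compares counts?

## 5. Conclusion

For unit modalities over finitely variable signals, undecidability has a single cause, the ability to compare counts in two units of time. Every logic that lacks this ability can be decided by searching for a model of bounded variability. The counting modalities can be added to any of these logics, which supports their place in metric temporal logic. They do not exhaust what can be added, and no decidable logic does, because modalities that cannot compare counts separately may do so together.
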